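# Aubert duality for classical groups via the Mœglin–Waldspurger involution, and the classification of co-tempered Langlands data

Claude

*Autonomous unpublished manuscript*

**Abstract.** For p-adic symplectic and split odd orthogonal groups, we show that an explicit signed Robinson–Schensted–Knuth correspondence turns Aubert duality in good parity into the Mœglin–Waldspurger involution of general linear groups, together with an elementary operation on a signed Young diagram. We deduce a closed formula for the dual of every tempered Langlands datum, and a direct characterization of co-tempered data.

## 1. Introduction

Let F be a non-archimedean local field of characteristic 0, and let G be a symplectic or split odd special orthogonal group over F. In the symmetrical notation of Lanard and Mínguez [LM], Langlands data split along cuspidal lines, and Aubert duality acts on each line separately. We fix a line $\{\rho|\cdot|^x : x\in\delta+\mathbb Z\}$ of good parity, where $\delta\in\{0,\frac12\}$.

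A *datum* $\pi$ is a multiset of segments $[b,e]\subset\delta+\mathbb Z$, invariant under the mirror map $[b,e]\mapsto[-e,-b]$, with a sign $\varepsilon(x)$ for each centered segment $[-x,x]$ that occurs. Every datum occurs in some irreducible representation, since the global conditions on dimension, determinant and signs can be met on other lines. Write $\hat\pi$ for the dual. The datum $\pi$ is *tempered* if all its segments are centered, and *co-tempered* if $\hat\pi$ is tempered.

**Previous results.** For $\mathrm{GL}_n$, the duality $\mathfrak m\mapsto\mathfrak m^t$ is given by the algorithm of Mœglin–Waldspurger [MW] and by the closed formula of Knight–Zelevinsky [KZ].

For classical groups, Atobe–Mínguez [AM] and Lanard–Mínguez [LM] gave recursive algorithms. The main theorem of Bonnel [B] is a further recursion, which computes the change in $\hat\pi$ when a maximal segment is added to $\pi$. He deduces a recursive description of co-tempered data, and a formula for the duals of the special class of "decreasing" tempered data. He leaves open both a formula for all tempered data and a direct characterization of co-tempered data in good parity. For the other parities, [B, §3] gives such a characterization.

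Related descriptions of the duality are due to Atobe [At] (extended multisegments), La [La] (tempered Hecke algebra modules), Antor–Okada [AO] (a microlocal description for unipotent representations) and Hazeltine–Lo [HL] (bad parity).

**What is new.** Theorem A determines the dual of every datum by a single application of the $\mathrm{GL}_n$ involution, after an explicit change of coordinates. Theorems B and C solve the two problems left open in [B].

The change of coordinates is a semistandard form of Garfinkle's algorithm for $U(p,q)$ [G, Tr]. A relation between $U(p,q)$ and p-adic classical groups also appears in [U]. We prove all the properties of the algorithm that we need.

### 1.1 Signed insertion

The *letters* are the numbers in $\delta+\mathbb Z_{\ge0}$, taken in **decreasing** order. So tableaux have weakly decreasing rows and strictly decreasing columns, and row insertion $P\leftarrow k$ refers to this order.

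A *pattern* consists of finitely many arcs, each joining two distinct letters, and finitely many signs, forming an alternating word at each letter. Arcs may be repeated.

A *signed diagram* $T$ is a finite multiset of alternating sign words, called rows. Its shape is the partition of row lengths. Empty rows are always available, and count as ending in either sign. Let $\overline T$ be $T$ with every row reversed. Define two operations.

- $U^\epsilon$ appends $\epsilon$ to a longest row ending in $-\epsilon$. Afterwards all longest rows end in $\epsilon$.
- $U_r$ considers the rows of length $<r$. It simultaneously lengthens a longest one ending in $+$ and a longest one ending in $-$.

A pattern $M$ gives a pair $(P(M),T(M))$ of equal shape. Start from the empty pair and treat the letters $q$ in order.

1. Take the arcs joining $q$ to earlier letters $k$, in the order of the *partners* $k$. For each, row-insert $k$ into $P$. If the new box is in column $r$, apply $U_r$ to $T$. Put $q$ in the one further box that makes the shapes agree.
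2. For each sign $\epsilon$ at $q$, in order, apply $U^\epsilon$ to $T$ and put $q$ in the new box of $P$.

Copies of a letter are ordered by their time of entry. We shall see that this is their left-to-right order in $P$.

Each step can be undone. Suppose the last entry is in column $c$. Let $u_+$ and $u_-$ be the least lengths $\ge c$ of rows ending in $+$ and in $-$, or $\infty$ if there is no such row. Delete the entry and shorten these rows. If $u_{-\epsilon}=\infty$, the step was the sign $\epsilon$. Otherwise it was an arc, and reverse bumping from column $\max(u_+,u_-)$ ejects the partner. We call this the *removal* $(u_+;u_-)$.

### 1.2 The duality theorem

Let $\pi$ have centered segments $[-x_i,x_i]$, where $x_1\ge\dots\ge x_n$. Its pattern $M(\pi)$ has the sign
$$w_i=(-1)^{i-1}\varepsilon(x_i)$$
at the letter $x_i$, and an arc $\{p,q\}$ for each segment $[-p,q]$ with $p>q\ge\delta$. Put $T(\pi)=T(M(\pi))$. Let $\mathfrak n(\pi)$ be the sum of the segments with beginning $>\delta$.

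- If $\delta=0$, put $P(\pi)=P(M(\pi))$ and $S(\pi)=T(\pi)$.
- If $\delta=\frac12$, obtain $P(\pi)$ by inserting into $P(M(\pi))$ the ends of the segments $[\frac12,e]$, in decreasing order. Let $r_1<\dots<r_s$ be the columns of the new boxes, and put $\omega=(-1)^n=(-1)^{|T(\pi)|}$. Let $S(\pi)$ be $U^\omega U_{r_s}\cdots U_{r_1}T(\pi)$ with one longest row deleted.

Finally, define ordinary multisegments
$$\mathfrak m(P)=\sum_{\text{boxes }(j,c)}[\delta+1-j,\;P_{jc}],\qquad \pi^\flat=\mathfrak m(P(\pi))+\mathfrak n(\pi).$$

**Theorem A.** *A datum $\pi$ is recovered from $(\pi^\flat,T(\pi))$ by undoing the insertion. For every datum,*
$$\hat\pi^{\,\flat}=(\pi^\flat)^t,\qquad T(\hat\pi)=\overline{S(\pi)}.$$

*Example.* Take $[-1,1]$ with sign $+$, together with $[1,3],[2,2],[0,2],[0,1]$ and their mirrors. Then $P$ has rows $21/10/0$, and $T=\{+-,\,-+,\,+\}=\overline T$. One finds $(\pi^\flat)^t=\mathfrak m(32/20/1)$. Undoing the insertion gives $[0,2]$, $[-1,3]$, their mirrors, and $[-2,2]$ with sign $+$. This agrees with the example in [LM, §1].

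### 1.3 Tempered and co-tempered data

For a datum or a multisegment, let $N(b,e)$ count the segments with end $e$ and beginning $\le b$. The multiplicity of $[b,e]$ is $N(b,e)-N(b-1,e)$. By mirror symmetry, the values with $|b|\le e$ determine all the segments of a datum.

Let $w$ be a sign word with partial sums $h_0=0,h_1,\dots,h_n$. A *$j$-zigzag* of length $l$ is a sequence $t_0<\dots<t_l$ whose differences $h_{t_s}-h_{t_{s-1}}$ alternate in sign and have absolute value $\ge j$. Let $z_j(w)$ be the greatest such length. Let $Z(w)$ be the signed diagram whose $j$-th row lists the signs of the differences in a longest $j$-zigzag. Lemma 5 shows that this is well defined.

For a signed diagram $S$, let $A_c$ and $B_c$ count the rows of length $\ge c$ ending in $+$ and in $-$. Put $p_c=\min(A_c,B_c)$, $q_c=\max(A_c,B_c)$ and $p_0=\infty$. For $i\ge0$, let $\nu^i$ be the partition whose $c$-th column has length
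$$\max\bigl(0,\;q_c-2i+\operatorname{median}(p_c,\,i,\,p_{c-1})\bigr).\tag{1}$$

**Theorem B.** *Let $\pi$ be tempered, with sign word $w=(w_1,\dots,w_n)$. Then $S=S(\pi)$ equals $Z(w)$ if $\delta=0$. If $\delta=\frac12$, it equals $Z(w_1,\dots,w_n,(-1)^n)$ without its first row.*

*Let $x=\delta+i$ with $i\ge0$, and let $w^{\ge x}$ be the subword at letters $\ge x$. For all $j\ge1$, the dual $\hat\pi$ satisfies*
$$N(x,x+j-1)=z_j(w^{\ge x}),\tag{2}$$
$$N(-x,x+j-1)=\nu^i_j.\tag{3}$$
*Put $\lambda=\nu^i_1$. The segment $[-x,x]$ has multiplicity $2\lambda-|\nu^i|+|\nu^{i+1}|$ in $\hat\pi$. If it occurs, its sign is*
$$(-1)^{|\nu^i|-\lambda}\operatorname{sgn}(A_\lambda-B_\lambda).\tag{4}$$

*Example.* Take $(x_i)=(3,2,1,0,0)$ with signs $\varepsilon=(+,-,+,-,-)$. This datum is not decreasing in the sense of [B]. Here $S=\{+-,\,+,\,+,\,+\}$, and $\nu^0,\nu^1,\nu^2$ are $(2,1,1,1),(1,1),(1)$. The dual is $[0,3]+[-3,0]+[-2,2]^++[-1,1]^-+[0,0]^+$.

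**Theorem C.** *Given a datum, put $\mu_j(x)=N(x,x+j-1)$ and $d_j(x)=\mu_j(x)-\mu_j(x+1)$ for $x\ge\delta$ and $j\ge1$. The datum is co-tempered if and only if there are signs $\sigma_j$ such that:*

1. *$d_1(x)\ge0$, and $d_j(x)\in\{0,1\}$ for $j\ge2$.*
2. *If $d_j(x)=1$ and $k<j$, then $\sigma_j(-1)^{\mu_j(x)}=\sigma_k(-1)^{\mu_k(x+1)}$.*
3. *Formulas (3) and (4) hold for the following $S$. Let $T$ have rows of lengths $\mu_j(\delta)$ starting with $\sigma_j$. If $\delta=0$, then $S=T$. If $\delta=\frac12$, then $S$ is $U^{(-1)^{|T|}}T$ with a longest row deleted.*

By condition 2, $\sigma_1$ determines $T$. So there are only two candidates to test, and a multisegment underlies at most two co-tempered data.

## 2. Results used

**The bracket rule.** In a word in $a,b$, cancel factors $ba$ until $a^\varphi b^\psi$ remains. The associated operator acts at the last remaining $a$, and gives $0$ if $\varphi=0$. Its inverse acts at the first remaining $b$.

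**General linear groups.** List the segments ending in $x$ (written $a$) or in $x-1$ (written $b$) by increasing beginning, with $a$ first in a tie. The operator $R_x$ deletes the end of the segment selected by the bracket rule. If $\psi=0$, its inverse adds $[x,x]$. Let $L_x$ be the mirror image of $R_{-x}$; it deletes a beginning $x$. Then, by [MW],
$$(R_x\mathfrak m)^t=L_x(\mathfrak m^t).$$

**Tableaux.** For $x>\delta$, the operator $R_x$ acts on $\mathfrak m(P)$ as the usual crystal operator on the row word of $P$. We use the row bumping lemma, the Pieri bijection and the following standard facts [F; Lo, Ch. 5].

- The tableaux of one shape with entries in an interval are connected by the operators of that interval.
- The only tableau of shape $\mu$ killed by all operators is $P_\mu$, whose columns of height $k$ read $\delta+k-1,\dots,\delta$. It contains the letter $\delta+j-1$ exactly $\mu_j$ times.
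- The map $(P,k)\mapsto(P\leftarrow k)$ commutes with the operators, where the word of the pair is that of $P$ followed by $k$.

By the second fact, a weight-preserving map to tableaux that commutes with the operators is unique if it exists.

**Classical groups.** For $x\ne0$, the map $\pi\mapsto\operatorname{soc}(\rho|\cdot|^x\rtimes\pi)$ is injective on irreducible representations. Let $D_x$ be its inverse, extended by $0$. By [AM, §3],
$$\widehat{D_x\pi}=D_{-x}\hat\pi.$$
Duality also preserves the *support*, which is the multiset union of the segments [LM]. Here are the derivative formulas of [AM, §6 and Theorem 7.1], stated one step at a time; see also [LM, §9]. Let $x>0$.

**(D1)** $D_{-x}$ applies $L_x$ to the segments with positive beginning, and changes their mirrors accordingly.

**(D2)** Put $a=x$ and $b=x-1$. Suppose the pattern has $m$ signs at $a$, $m'$ signs at $b$, and $t$ arcs $\{a,b\}$. Call this block *linked* if $mm'>0$ and $\varepsilon(a)\varepsilon(b)=(-1)^{t+1}$. Equivalently, the first sign at $b$ is $(-1)^t$ times the last sign at $a$.

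In the word for $R_x$, replace the part with beginnings $-x$ and $1-x$ by $a^{m-1}b^{m'-1}$ if the block is linked, and by $a^mb^{m'}$ otherwise. If the bracket rule selects a segment outside the block, $D_x$ shortens it and its mirror. If it selects the block, $D_x$ acts as follows.

- Linked: delete the last two signs at $a$, and add an arc $\{a,b\}$.
- Unlinked, $t>0$: delete an arc $\{a,b\}$, and put two signs at the front of the word at $b$, so that the block becomes linked.
- Unlinked, $t=0$: move the last sign at $a$ to the front of the word at $b$.

For $x=\frac12$, apply this rule to the *extended pattern* $\widetilde M(\pi)$. This is $M(\pi)$ with an extra letter $-\frac12$, an arc $\{e,-\frac12\}$ for each segment $[\frac12,e]$, and the sign $\omega$ at $-\frac12$. It encodes the usual convention that the empty centered segment is present with $\varepsilon=+1$. Any additional signs created at $-\frac12$ are discarded.

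Rule (D2) defines operators on patterns that depend only on the order of the letters. Inspection of the three moves shows that reversing the alphabet and the sign words exchanges these operators with their inverses.

## 3. Reduction to general linear groups

**Lemma 1.** *All segments of $\mathfrak m(P)^t$ have end $e\ge\delta$. The number with end $e$ and length $\ge j$ equals the number of entries $\ge e-j+1$ in row $j$ of $P$. In particular, $\mathfrak m(P_\mu)^t=\mathfrak m(P_\mu)$.*

*Proof.* The algorithm of [MW] starts at the maximal end $e$. It chooses segments with ends $e,e-1,\dots$ and strictly decreasing beginnings, each beginning as large as possible. If $l$ segments are chosen, it outputs $[e-l+1,e]$, deletes their ends, and repeats.

We claim that when it reaches $e$, the segment of box $(j,c)$ ends at $\min(P_{jc},e-j+1)$. This holds for large $e$. Given the claim for $e$, a segment ending at $e-j+1$ lies in a row $\le j$. Hence the $j$-th chosen segment lies in row $j$.

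Let $g_j$ count the entries $\ge e-j+1$ in row $j$. Column strictness gives $g_1\ge g_2\ge\cdots$. So exactly $g_j$ outputs with end $e$ have length $\ge j$, and the claim follows for $e-1$. After $e=\delta$, nothing remains.

For $P_\mu$, a column of height $k$ contributes to both $\mathfrak m(P_\mu)$ and its dual all the segments of length $k$ containing $\delta$. ∎

Put $X=\delta+\mathbb Z_{\ge1}$. Call $\pi$ *central* if $\mathfrak n(\pi)=0$. By (D1), this holds exactly when $D_{-x}\pi=0$ for all $x\in X$. The *weight* of a central datum is its multiset of ends $\ge\delta$, and it is determined by the support. The *central part* of a datum is obtained by deleting $\mathfrak n$ and its mirror.

**Proposition 2.** *Under the operators $D_x$, $x\in X$, each connected component of central data is isomorphic, preserving weights, to the set of tableaux of one shape.*

*Let $P^*(\pi)$ be the tableau of the central part of $\pi$, and put $\pi^*=\mathfrak m(P^*(\pi))+\mathfrak n(\pi)$. Then $\hat\pi^*=(\pi^*)^t$, and $P^*(\hat\pi)$ has the same shape as $P^*(\pi)$.*

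*Proof.* For central data and for tableaux, $\varphi-\psi$ is the multiplicity of $x$ in the weight minus that of $x-1$. Each component contains some $\pi_0$ killed by all $D_x$, $x\in X$. Its weight is therefore that of some $P_\mu$. The dual $\hat\pi_0$ is also killed by all $D_{\pm x}$, $x\in X$, and has the same weight.

Let $\mathfrak n$ range over multisegments with beginnings in $X$, and let $\mathfrak n^\vee$ be its mirror. Consider the bijection
$$\iota:\ (\hat\pi_0+\mathfrak n+\mathfrak n^\vee)^\wedge\longmapsto(\mathfrak m(P_\mu)+\mathfrak n)^t.$$
It intertwines $D_x^{\pm1}$ with $R_x^{\pm1}$, because both act on $\mathfrak n$ by $L_x^{\pm1}$. By Lemma 1, $\iota(\pi_0)=\mathfrak m(P_\mu)$.

Suppose that $\pi$ is central and $\iota(\pi)=\mathfrak m(P)$, with the same weight. The two have the same $\varphi$, since this is the number of times the operator can be applied. Hence they have the same $\psi$. Now $D_x^{-1}\pi$ is central exactly when $\psi>0$, which is exactly when the inverse operator is defined on the tableau $P$. Also, $D_x$ preserves centrality. So $\iota$ identifies the component of $\pi_0$ with the tableaux of shape $\mu$.

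In the word of any datum, the central part precedes $\mathfrak n$. Therefore $\pi\mapsto\pi^*$ takes $D_x$ to $R_x$ and $D_{-x}$ to $L_x$, for $x\in X$. The last two assertions are thus unaffected by applying a nonzero $D_{\pm x}$. This reduces them to the case $\pi=\pi_0$, where they follow from Lemma 1. ∎

## 4. The insertion computes the crystal structure

Patterns are the central data for $\delta=0$, so Proposition 2 applies to them. By the facts in §2, relabelling or enlarging an interval of letters changes neither connectivity nor $P^*$. In this section we relabel the letters as $1<2<\cdots$.

**Proposition 3.** *We have $P(M)=P^*(M)$. Two patterns are connected if and only if they have the same $T$. The map $M\mapsto(P(M),T(M))$ is a bijection onto the pairs of equal shape.*

*Proof.* If the letter $b$ following $a$ is unused, the operator renames the last-entered copy of $a$ as $b$. This does not alter the course of the insertion. On tableaux, the same operator renames the rightmost $a$. Such moves connect every pattern to its *standardization*, in which each letter occurs at most once. Such a pattern is called a *clan*.

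It therefore suffices to treat clans on $1,\dots,n$. Since each step can be undone, these correspond bijectively to pairs $(P,T)$ with $P$ standard. We prove by induction on $n$ that $P=P^*$ and that clans with the same $T$ are connected. The remaining assertions then follow, because a component contains exactly one such clan for each standard tableau of its shape.

**Step 1: ascents.** By (D2), the operator for $(n-1,n)$ is nonzero exactly when the last two letters carry one of the following:

- two arcs to earlier letters, with increasing partners;
- an arc followed by a sign;
- two opposite signs.

Call this an *ascent*. We claim that it occurs exactly when $n$ is strictly to the right of $n-1$ in $P$.

Suppose there is an ascent, and $n-1$ was placed in column $c$. If its step was $U^\epsilon$, there is now a row of length $c$ ending in $\epsilon$, so the sign $-\epsilon$ goes further right. If its step was $U_r$, there are rows ending in both signs with lengths in $[c,r]$. A sign then goes to the right of column $c$. A larger partner creates a box in a column $>r$ without disturbing $n-1$, by the row bumping lemma. So $n$ again goes to the right of column $c$.

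Conversely, suppose $n$ is in column $\ell$ and $n-1$ is to its left. Removing $n$ does not move $n-1$. If $n$ carries a sign $\epsilon$, this removal leaves a row of length $\ell-1$ ending in $-\epsilon$, so $n-1$ does not carry $\epsilon$. If the step of $n$ was $U_r$, it leaves rows ending in both signs with lengths in $[\ell-1,r-1]$. The step of $n-1$ was then $U_{r'}$ with $r'<r$, so its partner is smaller. This proves the claim.

**Step 2: $P=P^*$.** Fix $T$ and a corner of its shape. Let $\mathcal K$ be the set of clans $\gamma$ with diagram $T$ and with $n$ at this corner of $P(\gamma)$. Let $\gamma^-$ be $\gamma$ without $n$ and without its partner $k$, if there is one. The diagram $T(\gamma^-)$ is constant on $\mathcal K$, and so is the last operation, $U^\epsilon$ or $U_r$.

For operators not involving $n$, the word of $\gamma$ is that of $\gamma^-$, followed by $k$ if present. By induction and the facts in §2, $P^*(\gamma)$ without $n$ equals $P(\gamma^-)$ or $P(\gamma^-)\leftarrow k$, respectively. Thus $P$ and $P^*$ agree away from $n$. By induction and the Pieri bijection, $\mathcal K$ lies in one component for these operators. Hence the box of $n$ in $P^*$ is constant on $\mathcal K$.

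Let $\kappa$ be the shape without $n$. As $\gamma$ varies in $\mathcal K$, the letter $n-1$ visits every corner of $\kappa$. By Step 1, $n$ is to its right in $P$ exactly when this holds in $P^*$. Any two addable boxes of $\kappa$ are separated by a corner, so the two boxes of $n$ coincide.

**Step 3: joining the corners.** It remains to connect the sets $\mathcal K$ for adjacent corners of a fixed $T$.

Record the last three letters of a clan by their partners or signs. Write $\frown$ for two consecutive letters joined by an arc. The following pairs are connected:
$$u\,z\,v\sim z\,u\,v,\qquad v\,z\,u\sim v\,u\,z,\qquad {-}{+}{+}\sim{\frown}{+},\qquad {+}{\frown}\sim{+}{+}{-}.\tag{5}$$
Here $u<v<z$ are partners. We also allow $z$ to be a sign, or both $v$ and $z$ to be signs, equal in the first relation and opposite in the second. To check each relation, merge the first two letters on the left into $a$, call the third $b$, apply (D2), and standardize.

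Let $\ell<\ell'$ be consecutive distinct row lengths of $T$, and let $m$ rows have length $\ell$. Put $d=\ell$ if $m\ge2$, and $d=\ell'-1$ if $m=1$. Form two standard tableaux:

- Tableau I has $n$ at the corner in column $\ell$, and $n-1$ at the corner in column $\ell'$.
- Tableau II has these two letters exchanged.

In both, put $n-2$ in the lowest remaining box of column $d$, and fill in the smaller letters down successive columns.

We perform three removals on each tableau paired with $T$. A letter $<n-2$ is reverse-bumped straight up its column. We may therefore name each ejected letter by its column. These names give the order of the partners; in a tie, the one ejected first is smaller.

Suppose first that rows of length $\ell$ end in both signs. The removal in column $\ell$ is then $(\ell;\ell)$ in both runs. It bumps $n-2$ to the same box, to the left of column $\ell'$, and it commutes with the removal in column $\ell'$. So the two clans differ by exchanging the last two letters. Step 1, applied after removing $n$, shows that they are related by the second relation in (5).

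Otherwise we may assume that all rows of length $\ell$ end in $+$. Among rows of length $\ge\ell'$, let $x_1\le x_2\le x_3$ be the least lengths ending in $-$, and $y\le y'$ the least lengths ending in $+$. Missing values are $\infty$. Put $s=\min(y',x_1-1)$ and $t=\min(y-1,x_3)$. The removals are as follows.

| Case | Removals for I | Removals for II |
|---|---|---|
| (a) $x_1>\ell'$, $m\ge2$ | $(\ell;x_1)(\ell';x_2)(\ell;\ell'-1)$ | $(\ell';x_1)(\ell;\ell'-1)(\ell;x_2)$ |
| (b) $x_1>\ell'$, $m=1$ | $(\ell;x_1)(\ell';x_2)(s;\ell'-1)$ | $(\ell';x_1)(\ell;\ell'-1)(s;x_2)$ |
| (c) $x_1=\ell'$, $y\le x_2$ | $(\ell;\ell')(y;x_2)(d;y-1)$ | $(y;\ell')(\ell;y-1)(d;x_2)$ |
| (d) $x_1=\ell'$, $y>x_2$ | $(\ell;\ell')(y;x_2)(d;t)$ | $(y;\ell')(\ell;x_2)(d;t)$ |

The letters $n-2$ and $n-1$ are bumped only in these situations.

- In (b), the second removal for II sends $n-2$ to column $s$.
- In (c) and (d), the first removal for I sends $n-1$ to column $\min(y,x_2)$.
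- In (a) and (c), the second removal for II may move $n-2$ up within its column.

The last three letters of the two clans therefore read as follows.

| Case | Clan I | Clan II |
|---|---|---|
| (a) | $\ell'-1,\ x_2,\ x_1$ | $x_2,\ \ell'-1,\ x_1$ |
| (b) | $s,\ x_2,\ x_1$ | $x_2,\ s,\ x_1$ |
| (c) | $y-1,\ x_2,\ y$ | $x_2,\ y-1,\ y$ |
| (d) | $t,\ y,\ x_2$ | $t,\ x_2,\ y$ |

An infinite $x_i$ or $t$ is read as $+$, and an infinite $y$ in (d) as $-$. There are two exceptions, in which a bumped letter $n-2$ or $n-1$ leaves the tableau. In (b) with $s=\infty$, the words are ${-}{+}{+}$ and ${\frown}{+}$. In (c) with $y=\infty$, they are ${+}{\frown}$ and ${+}{+}{-}$.

In each case the two runs shorten rows of the same lengths and signs, and eject the same letters $<n-2$. So they end at the same pair, and the two clans differ by one of the relations (5). ∎

**Lemma 4.** *If $M^{\rm rev}$ is obtained by reversing the alphabet and the sign words, then $T(M^{\rm rev})=\overline{T(M)}$.*

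*Proof.* Reversal takes components to components. So it suffices to check one pattern for each $T$.

Let $K(p,q)$ be the clan consisting of $\min(p,q)$ nested arcs around $|p-q|$ copies of the sign of $p-q$. We claim that appending this block to a clan adds $+$ to the $p$ longest rows ending in $-$, and adds $-$ to the $q$ longest rows ending in $+$. We also claim that the block's letters increase down the resulting vertical strip of $P$.

This is clear when there are no arcs. Assume it for $K(p-1,q-1)$. The partner of the outer arc is smaller than the other block letters and larger than all earlier letters. Its insertion pushes block letters down and stops in the first row containing none. The length $r-1$ of that row is the length of a longest untouched row of the diagram, say one ending in $-$. Every row that has received a $+$ then has length $\ge r$. So $U_r$ lengthens a longest untouched row of each sign. The shorter of these is no longer than any row touched before, so the last letter is lowest. This proves the claim.

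Let column $c$ of $T$ contain $p_c$ pluses and $q_c$ minuses. Then $p_{c+1}\le q_c$ and $q_{c+1}\le p_c$. By the claim, $K(p_1,q_1)K(p_2,q_2)\cdots$ builds $T$ column by column. In the reversed product, each block lengthens every nonempty row, and the result is $\overline T$. ∎

## 5. Proof of Theorem A

Proposition 3 gives $P(\pi)=P^*(\pi)$ when $\delta=0$. When $\delta=\frac12$, the word of the central part is that of $M(\pi)$ followed by the segments $[\frac12,e]$. The same equality follows, because row insertion commutes with the operators. So $\hat\pi^\flat=(\pi^\flat)^t$ by Proposition 2.

The multisegment $\pi^\flat$ determines $P(\pi)$ and $\mathfrak n(\pi)$. If $\delta=\frac12$, reverse bumping the boxes outside the shape of $T(\pi)$ recovers $P(M(\pi))$ and the segments $[\frac12,e]$. Proposition 3 then recovers $M(\pi)$.

It remains to prove $T(\hat\pi)=\overline{S(\pi)}$.

### The case $\delta=0$

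By Proposition 3 and (D1), $T(\pi)$ classifies the components of all data under the operators $D_{\pm x}$, $x\ge1$. Hence $T(\hat\pi)$ depends only on $T(\pi)$. The two have the same shape by Proposition 2. We use induction on their size, the empty case being trivial.

We may choose $\pi$ so that the letter $0$ occurs exactly once in $M(\pi)$ and
$$\mathfrak n(\pi)=[1,1]+\dots+[e,e],$$
where $e$ exceeds all the letters used. Let $[-k,0]$ be the unique segment ending in $0$.

Apply one step of the Lanard–Mínguez algorithm [LM, §5.3 and Theorem 5.4.1]. Its initial sequence is $[e,e],\dots,[1,1],[-k,0]$. In both cases below, the residual datum $\pi^\#$ loses $\mathfrak n(\pi)$ and its mirror.

If $k=0$, then $\pi^\#$ also loses $[0,0]$, and all its signs are negated. The algorithm gives $\hat\pi=\widehat{\pi^\#}+[-e,e]$, where the new segment has sign $(-1)^{n+1}\varepsilon(0)=w_n$. Write $-T$ for $T$ with all signs negated. By Lemma 4,
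$$T(\pi)=U^{w_n}\bigl(-T(\pi^\#)\bigr),\qquad \overline{T(\hat\pi)}=U^{w_n}\Bigl(-\overline{T(\widehat{\pi^\#})}\Bigr).$$
These agree by induction.

If $k>0$, then $[0,k]$ and its mirror are replaced in $\pi^\#$ by $[1,k]$ and its mirror, and the signs are unchanged. The algorithm gives $\hat\pi=\widehat{\pi^\#}+[0,e]+[-e,0]$. By Lemma 4 and induction,
$$T(\pi)=U_rT(\pi^\#),\qquad\overline{T(\hat\pi)}=U_{r'}T(\pi^\#)$$
for some $r,r'$. Each index is the rightmost column in which the shape grows. The shapes agree, so $r=r'$.

### The case $\delta=\frac12$

By construction, $S(\pi)$ is $T(\widetilde M(\pi))$ with a longest row deleted. Further alternating signs at $-\frac12$ would only lengthen that row. So Proposition 3 and (D1)–(D2) show that
$$D_x\text{ preserves }S\text{ for }x\ne-\tfrac12,\qquad D_x\text{ preserves }T\text{ for }x\ne\tfrac12.$$
We use induction on the size of the support, and distinguish three cases.

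**(i) Some $D_x\pi\ne0$ with $x\ne-\frac12$.** The assertion follows from the one for $D_x\pi$.

**(ii) All $D_x\pi$ vanish.** There is no segment with positive beginning, so $-\frac12$ occurs only once in $\widetilde M(\pi)$. This pattern is killed by all operators, so its diagram is a single column. All its rows are longest, hence end in $\omega$. There are no arcs, since an arc contributes both signs.

Thus $\pi$ consists of the segments $[-x,x]$ for $x=\frac12,\dots,n-\frac12$, with all $w_i=(-1)^n$. It is determined by its support. The same applies to $\hat\pi$, so $\hat\pi=\pi$. Finally, $S(\pi)=T(\pi)=\overline{T(\pi)}$.

**(iii) Only $D_{-1/2}\pi$ is nonzero.** Case (i) applies to $\hat\pi$ and gives $T(\pi)=\overline{S(\hat\pi)}$. Moreover, $\hat\pi$ has no segment with positive beginning. So $W=\overline{T(\hat\pi)}$ has the common shape $\mu$ of $P(\pi)$ and $P(\hat\pi)$. We must show that $S(\pi)=W$.

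Put $\lambda=\mu_1$ and $\eta=(-1)^{|\mu|}$. Write $\langle j\rangle^\sigma$ for the row of length $j$ *starting* with $\sigma$. Let $c-1$ be the greatest length of a row of $W$ starting with $-\eta$, or $0$ if there is none.

Suppose $c=\lambda+1$. Then $T(\pi)=W-\langle\lambda\rangle^{-\eta}$, and the columns $r_i$ for $\pi$ are $1,\dots,\lambda$. The operations $U_1,\dots,U_\lambda$ add the two rows $\langle\lambda\rangle^\pm$. The sign $\omega=\eta(-1)^\lambda$ is appended to $\langle\lambda\rangle^\eta$, and that row is deleted. This leaves $W$.

Suppose $c\le\lambda$. Then
$$T(\pi)=W-\langle c-1\rangle^{-\eta}+\langle c\rangle^\eta-\langle\lambda\rangle^\eta,$$
and the columns $r_i$ are $1,\dots,\lambda$ with $c$ omitted. The operations $U_1,\dots,U_{c-1}$ add the two rows $\langle c-1\rangle^\pm$. All rows of length $\ge c$ start with $\eta$. So each later $U_j$ replaces $\langle j-2\rangle^\eta+\langle j-1\rangle^\eta$ by $\langle j-1\rangle^\eta+\langle j\rangle^\eta$. We arrive at $W+\langle\lambda-1\rangle^\eta$.

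All rows of length $\lambda$ end in $\omega=\eta(-1)^{\lambda-1}$. So $U^\omega$ lengthens $\langle\lambda-1\rangle^\eta$, and deleting a longest row again leaves $W$. ∎

## 6. Proofs of Theorems B and C

**Lemma 5.** *The diagram $Z(w)$ is well defined, and it is the diagram obtained by inserting $w$. Each new sign $\epsilon$ goes into the first row of $Z$ that is empty or ends in $-\epsilon$. Its letter goes into the same row of $P$.*

*Proof.* A longest $1$-zigzag has the same signs as the first terms of the constant runs of $w$. Delete these terms to obtain a word $w'$. Put $w_0=-w_1$. The sum of the undeleted terms up to time $t$ is
$$h'_t=h_t-\tfrac12(w_t+w_1).$$

In a zigzag for $h$ or $h'$, we can arrange that $w_t=+$ at peaks and $w_t=-$ at valleys. To do so, repeatedly replace an offending time $t$ by $t-1$, or by $1$ if $t=0$. This lowers no peak and raises no valley. For such times, each difference of $h$ exceeds the corresponding difference of $h'$ by one in absolute value. So the $(j+1)$-zigzags of $w$ and the $j$-zigzags of $w'$ have the same sign sequences.

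By induction, $Z(w)$ is well defined. Its first row accepts each sign different from its last one and passes the others to the second row, which does the same, and so on. Since $z_1\ge z_2\ge\cdots$ for every initial subword, this rule is $U^\epsilon$, and the new box is in the stated row. ∎

**Proof of Theorem B.** Lemma 5 gives the description of $S$. It also shows that row $j$ of $P=P(\pi)$ has $z_j(w^{\ge x})$ entries $\ge x$. For $x\ge\delta$, the numbers $N(x,e)$ are the same for $\hat\pi$ and for $\hat\pi^\flat=\mathfrak m(P)^t$. So Lemma 1 gives (2).

All negative derivatives of $\pi$ vanish, so all positive derivatives of $\hat\pi$ vanish. Let $M^i$ be the restriction of $M(\hat\pi)$ to the letters $\ge\delta+i$, and put $T^i=T(M^i)$. Then $T^0=\overline S$ by Theorem A.

For each operator on these letters, the word of $M^i$ is an initial part of the word of $\hat\pi$. It therefore has no uncancelled $a$. Thus $P(M^i)$ is $P_\nu$ with all entries increased by $i$, where $\nu$ is the shape of $T^i$. Counting occurrences of letters gives (3), once we show that $\nu=\nu^i$.

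The letter $\delta+i$ lies at the bottom of every column of $P(M^i)$. So $T^{i+1}$ results from removals in columns $\lambda,\dots,1$, where $\lambda=\nu_1$. Suppose that a longest row of $T^i$ starts with $\sigma$. Let $\beta$ be the greatest length of a row starting with $-\sigma$. Let $\alpha$ be the second greatest length, counted with multiplicity, of a row starting with $\sigma$. Missing values are $0$. By descending induction on $c$, the removal in column $c$ shortens:

- only $\langle c\rangle^\sigma$, if $c>\beta$ and $c\ge\alpha$;
- $\langle c\rangle^\sigma$ and $\langle c+1\rangle^\sigma$, if $\beta<c<\alpha$;
- $\langle c\rangle^+$ and $\langle c\rangle^-$, if $c\le\beta$.

Call a column *mixed* if it meets rows of both starting signs. We conclude that each mixed column loses one box of each kind. The first unmixed column loses one box, if it is nonempty. Each later column loses two boxes, or all its boxes if it has fewer.

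Column $c$ of $T^0$ meets $A_c$ rows starting with $+$ and $B_c$ rows starting with $-$. It is therefore mixed in $T^i$ for $i<p_c$, and it is the first unmixed column for $p_c\le i<p_{c-1}$. Summing the losses gives (1). Hence $\nu=\nu^i$.

Suppose $M^i$ has $m$ signs and $t$ arcs at $\delta+i$. Then $m+t=\lambda$ and $m+2t=|\nu^i|-|\nu^{i+1}|$, which gives the stated multiplicity.

If $m>0$, column $\lambda$ is unmixed, and its rows start with $\sigma=\operatorname{sgn}(A_\lambda-B_\lambda)$. The last sign of $M^i$ is then $\sigma(-1)^{\lambda-1}$. Its position in the sign word of $\hat\pi$ is congruent to $|\nu^i|$ modulo $2$. Converting from $w$ to $\varepsilon$ gives (4). ∎

**Proof of Theorem C.** Suppose the datum is $\hat\pi$ with $\pi$ tempered. By (2), $\mu(x)$ is the shape formed by the entries $\ge x$ of $P(\pi)$. Let $\sigma_j$ be the first sign of row $j$ of $Z(w)$.

Copies of $x$ enter from left to right. So when one enters row $j$, each row $k<j$ still has length $\mu_k(x+1)$. By Lemma 5, all these rows end in the entering sign. This is condition 2. It also prevents two copies of $x$ from entering a row $j\ge2$, which gives condition 1. Condition 3 follows from Theorem B.

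Conversely, assume the three conditions. The definition of $N$ gives $\mu_j(x+1)\ge\mu_{j+1}(x)$. Together with condition 1, this shows that there is a tableau $P$ whose entries $\ge x$ have shape $\mu(x)$.

List its boxes by decreasing letter, and from left to right for equal letters. Read the corresponding signs of $T$. By condition 2 and Lemma 5, inserting this word produces $T$ and the standardization of $P$. So the pattern corresponding to $(P,T)$ under Proposition 3 has no arcs. It is the pattern of a tempered datum $\pi$.

By Theorem B and condition 3, $\hat\pi$ and the given datum have the same numbers $N(b,e)$ for $|b|\le e$, and the same signs. They are therefore equal. ∎
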